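\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}

\title[Supersingular representations]{On the presentation of supersingular representations of $\GL_2(F)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
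\subjclass[2020]{22E50, 11F33}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schraen and Wu: if $F\neq\Qp$ is a finite extension of $\Qp$, no irreducible supersingular representation of $\GL_2(F)$ with a central character is finitely presented.
\end{abstract}

\maketitle

By the classification of L.~Barthel and R.~Livn\'e (\cite{BL}) and C.~Breuil (\cite{Br}), an irreducible smooth representation of $\GL_2(\Qp)$ over $\overline{\mathbb{F}}_p$ with a central character can be described by finitely many generators and relations. P.~Colmez uses such descriptions in \cite{Col} to pass from these representations to Galois representations, and finite presentation is also a hypothesis in the extension of his functor to $\GL_2(F)$ by M.-F.~Vign\'eras (\cite{Vig}).

B.~Schraen discovered that this hypothesis fails for every supersingular representation when $[F:\Qp]=2$ (\cite{Sch}). Z.~Wu then simplified the argument and extended it to all finite extensions $F\neq\Qp$ (\cite{Wu}). More recently, for $p\geq3$, Y.~Hu has determined the canonical diagram of those admissible supersingular representations which satisfy a Casimir annihilation condition (\cite[Appendix]{Zhao}).

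The purpose of this note is to give a more direct proof of the theorem of Schraen and Wu. There is no condition on $p$, and the representation is not assumed to be admissible.

\begin{theo}[\ref{theo:nonpf}]\label{theo:main}
Let $F$ be a finite extension of $\Qp$ of degree $d\geq2$. If $\pi$ is an irreducible smooth supersingular representation of $\GL_2(F)$ over $\overline{\mathbb{F}}_p$ with a central character, then $\pi$ is not finitely presented.
\end{theo}

As in \cite{Sch} and \cite{Wu}, the framework is that of M.~Emerton (\cite{EmCoh}). Let $U=\mat{1}{\OF}{0}{1}$, let $A$ be its Iwasawa algebra, and let $\phi$ be the endomorphism of $A$ given by conjugation by $\alpha=\mat{\varpi}{0}{0}{1}$. On a subspace $M\subset\pi$ stable under $U$ and $\alpha$, the action of $\alpha$ gives an $A$-linear map $\beta:\phi^*M\to M$. We take for $M$ the subspace generated by a highest weight vector. Supersingularity implies that $M$ has no $U$-coinvariants and that $\beta$ is surjective but not injective. Finite presentation would imply that $M^U$ and $\ker\beta$ are finite-dimensional. The new point is that these properties are incompatible when $d\geq2$, as one sees by applying $\Ext^{d-1}_A(-,A)$ to the dual of $\beta$ (Proposition \ref{prop:key}).

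This observation replaces four ingredients of both earlier proofs: the coherence of the skew polynomial ring $A[X]_\phi$, the d\'evissage of its finitely presented modules by means of their $\mathrm{Tor}$ groups, the theorem of \cite{HMS} on torsion $A$-modules with an action of $\OF^\times$, and the case-by-case computation showing that the universal supersingular representations are not admissible. Both proofs also quote a finiteness theorem of Hu (\cite[Thm.~1.3]{Hu}). Propositions \ref{prop:adm} and \ref{prop:fin} below are essentially due to him, but we prove them directly, by cutting the tree into branches as in \cite{Col} and \cite{Hu}. We thus use only textbook algebra, the list of irreducible representations of $\GL_2(\OF)$, and the formula for the Hecke operator $T$.

The first part contains the commutative algebra. In the second we draw the consequences of finite presentation, then those of supersingularity, and we conclude.

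\section{$\phi$-modules over $k[[U]]$}

\subsection{Generalities}

Let $F$ be an extension of $\Qp$ of finite degree $d$, with ring of integers $\OF$, uniformizer $\varpi$ and residue field $\mathbb{F}_q$, $q=p^f$. Let $\Lambda\subset\OF$ be the set of Teichm\"uller representatives, including $0$. The coefficient field $k$ is any extension of $\mathbb{F}_q$.

Put $u(a)=\mat{1}{a}{0}{1}$ and $U=u(\OF)\simeq\mathbb{Z}_p^d$. The algebra
\[
A=k[[U]]=\varprojlim_n k[U/u(\varpi^n\OF)]\simeq k[[X_1,\dots,X_d]]
\]
is regular local of dimension $d$. Its maximal ideal $\m$ is the augmentation ideal. Let $\phi$ be the endomorphism of $A$ induced by $u(a)\mapsto u(\varpi a)$. It is injective, and $A$ is free over $\phi(A)$ with basis $(u(\lambda))_{\lambda\in\Lambda}$. For an $A$-module $M$ we therefore have
\begin{equation}\label{eq:phi}
\phi^*M:=A\otimes_{\phi,A}M=\bigoplus_{\lambda\in\Lambda}u(\lambda)\otimes M,
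\end{equation}
each summand being a copy of the vector space $M$.

The next lemma is of a kind familiar from the theory of Frobenius modules (compare \cite{Lyu}).

\begin{lemm}\label{lemm:tors}
Let $E$ be a finitely generated torsion $A$-module. If there is an injective $A$-linear map $\phi^*E\to E$, then $E=0$.
\end{lemm}

\begin{proof}
The annihilator $J$ of $E$ is nonzero and kills $\phi^*E$. Write an element of $J$ as $a=\sum_\lambda u(\lambda)\phi(a_\lambda)$. For every $e\in E$ we have $0=a\otimes e=\sum_\lambda u(\lambda)\otimes a_\lambda e$, so every $a_\lambda$ lies in $J$. Hence $J\subset\phi(J)A$, and by iteration $J\subset\phi^n(J)A$ for all $n$. If $E\neq0$, then $J\subset\m$. In that case $J\subset\phi^n(\m)A$ maps to zero in $k[U/u(\varpi^n\OF)]$ for all $n$, which contradicts $J\neq0$.
\end{proof}

\subsection{Duality}

A smooth representation $M$ of $U$ over $k$ is an $A$-module, and so is $M^\vee=\mathrm{Hom}_k(M,k)$, by the rule $(a\xi)(m)=\xi(am)$. We recall three standard facts.

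\begin{lemm}\label{lemm:dual}
Let $M$ be a smooth representation of $U$.
\begin{enumerate}[(i)]
\item The $A$-modules $(\phi^*M)^\vee$ and $\phi^*(M^\vee)$ are isomorphic.
\item If $M^U$ is finite-dimensional, then $M^\vee$ is finitely generated over $A$.
\item If $M=\m M$, then no nonzero element of $M^\vee$ is killed by $\m$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) For $\xi\in M^\vee$, let $\tilde\xi$ be the linear form equal to $\xi$ on $1\otimes M$ and to zero on the other summands of \eqref{eq:phi}. As $\widetilde{a\xi}=\phi(a)\tilde\xi$, the map $a\otimes\xi\mapsto a\tilde\xi$ is well defined and $A$-linear. It identifies $u(\lambda)\otimes M^\vee$ with the dual of the summand $u(-\lambda)\otimes M$.

(ii) Choose $\xi_1,\dots,\xi_r\in M^\vee$ with no common zero on $M^U\setminus\{0\}$. The $U$-equivariant map $M\to C^\infty(U,k)^r$ given by $m\mapsto(u\mapsto\xi_i(um))_i$ is injective on $M^U$, hence injective since $U$ is pro-$p$. Its dual is a surjection $A^r\to M^\vee$.

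(iii) A linear form killed by $\m$ vanishes on $\m M$.
\end{proof}

\subsection{The case of dimension at least two}

We use two classical properties of the regular local ring $A$ (\cite[\S\S18--19]{Mat}). First, if $L$ is a nonzero module of finite length, then $\Ext_A^i(L,A)\neq0$ if and only if $i=d$. Second, a finitely generated module with no nonzero element killed by $\m$ has projective dimension at most $d-1$, by the Auslander--Buchsbaum formula.

\begin{prop}\label{prop:key}
Assume $d\geq2$. Let $M$ be a smooth representation of $U$ such that $M^U$ is finite-dimensional and $M=\m M$. Then every surjective $A$-linear map $\beta:\phi^*M\to M$ with finite-dimensional kernel is injective.
\end{prop}

\begin{proof}
Put $N=M^\vee$ and $L=(\ker\beta)^\vee$. The module $L$ has finite length. By Lemma \ref{lemm:dual}, the module $N$ is finitely generated, $\Ext^d_A(N,A)=0$, and there is an exact sequence
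\[
0\to N\to\phi^*N\to L\to0.
\]
Since $\phi$ is flat, $\Ext^i_A(\phi^*N,A)\simeq\phi^*\Ext^i_A(N,A)$ for all $i$. In particular $\Ext^d_A(\phi^*N,A)=0$. We also have $\Ext^{d-1}_A(L,A)=0$. Setting $E=\Ext^{d-1}_A(N,A)$, the long exact sequence gives
\[
0\to\phi^*E\to E\to\Ext^d_A(L,A)\to0.
\]
The module $E$ is finitely generated. It is torsion, because $d-1>0$ and $\Ext$ groups of positive degree vanish over the fraction field of $A$. Lemma \ref{lemm:tors} gives $E=0$. Hence $\Ext^d_A(L,A)=0$, and so $L=0$.
\end{proof}

\begin{rema}
This is the only point at which the hypothesis $F\neq\Qp$ enters. For $d=1$ the proposition is false: take $M=C^\infty(U,k)$ and compose an isomorphism $\phi^*M\simeq M$ with multiplication by $X_1$.
\end{rema}

\section{Applications to representations of $\GL_2(F)$}

Let $G=\GL_2(F)$, with centre $Z$. Let $K=\GL_2(\OF)$ and $K_r=1+\varpi^r\mathrm{M}_2(\OF)$ for $r\geq1$. All representations are smooth and $k$-linear. A representation $\pi$ of $G$ is admissible if every $\pi^{K_r}$ is finite-dimensional. We put
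\[
w=\mat{0}{1}{1}{0},\qquad\alpha=\mat{\varpi}{0}{0}{1},\qquad g_\lambda=u(\lambda)\alpha,\qquad S=\sum_{\lambda\in\Lambda}g_\lambda\in k[G].
\]
On any representation of $G$ we have $\alpha a=\phi(a)\alpha$ for $a\in A$.

The irreducible representations of $K$ factor through $\GL_2(\mathbb{F}_q)$. Up to a twist by a power of the determinant, they are the representations
\begin{equation}\label{eq:weights}
\bigotimes_{j=0}^{f-1}\mathrm{Sym}^{r_j}(k^2)^{\mathrm{Fr}^j},\qquad0\leq r_j\leq p-1,
\end{equation}
where $\mathrm{Fr}$ is the Frobenius twist (\cite[Prop.~1 and 4]{BL}). In particular they have dimension at most $q$.

\subsection{Finitely presented representations}

For a representation $V$ of $KZ$, we identify the compact induction $\ind_{KZ}^G(V)$ with $k[G]\otimes_{k[KZ]}V$ and write $[g,z]$ for $g\otimes z$.

\begin{defi}
A representation $\pi$ of $G$ is finitely presented if there are a finite-dimensional representation $V$ of $KZ$ and a $G$-equivariant surjection $\rho:\ind_{KZ}^G(V)\to\pi$ whose kernel is a finitely generated $k[G]$-module.
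\end{defi}

In \cite{Sch} and \cite{Wu}, $V$ is required to be irreducible. If $\pi\neq0$ has a central character, such a $V$ embeds in $\pi$, so it is irreducible under $K$ and finite-dimensional. Theorem \ref{theo:main} for our definition therefore implies it for theirs.

\subsubsection{}
The Bruhat--Tits tree (\cite[Ch.~II, \S1]{Ser}) has vertex set $G/KZ$. Let $o$ be the vertex $KZ$, and let $B(x,n)$ be the set of vertices at distance at most $n$ from $x$. A \emph{branch at $x$} is the vertex set of a connected component of the tree with $x$ removed. If $Y$ is a branch at $x$, any path from a vertex of $Y$ to a vertex outside $Y$ passes through $x$. Hence
\begin{equation}\label{eq:ball}
B(y,n+1)\subset Y\cup B(x,n)\qquad\text{for all }y\in Y,\ n\geq0.
\end{equation}
There are $q+1$ branches at $o$, permuted transitively by $K$. For $\lambda\in\Lambda$, let $Y_\lambda$ be the one containing $g_\lambda o$. It contains $u(a)\alpha^no$ whenever $n\geq1$ and $a\in\lambda+\varpi\OF$. The remaining branch $Y_\infty$ contains $\alpha^{-1}o$.

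In the rest of this subsection $\pi$ is finitely presented, and $V$ and $\rho$ are as in the definition. We have $\ind_{KZ}^G(V)=\bigoplus_xV_x$, where $x$ runs over the vertices and $V_{go}=[g,V]$. For a set $Y$ of vertices, put
\[
\pi(Y)=\sum_{x\in Y}\rho(V_x),\qquad\pi_n=\pi(B(o,n)).
\]
Then $g\pi(Y)=\pi(gY)$. The $\pi_n$ form an increasing sequence of finite-dimensional $K$-stable subspaces with union $\pi$.

As a vector space, $\ker\rho$ is spanned by the translates of finitely many elements. We fix an integer $D\geq0$ such that the supports of these elements in the tree have diameter at most $D$. Finite presentation will be used only through the following lemma.

\begin{lemm}\label{lemm:branches}
For $n\geq D$, the space $\pi/\pi_n$ is the direct sum of the images of the $\pi(Y_\lambda)$, for $\lambda\in\Lambda\cup\{\infty\}$.
\end{lemm}

\begin{proof}
The space $\pi/\pi_n$ is the quotient of $\bigoplus_{x\notin B(o,n)}V_x$ by the projection of $\ker\rho$. This projection is spanned by elements whose supports avoid $B(o,n)$ and have diameter at most $D$. Each of them is supported in a single branch, since two vertices outside $B(o,n)$ in different branches are at distance at least $2n+2>D$.
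\end{proof}

\begin{prop}\label{prop:adm}
If the finitely presented representation $\pi$ is irreducible and has a central character, then it is admissible.
\end{prop}

\begin{proof}
It suffices to show that every irreducible $K$-subrepresentation $W$ of $\pi$ lies in $\pi_D$. Indeed, the representation $\pi^{K_r}$ of the finite group $K/K_r$ then has finite-dimensional socle, and it embeds in the injective hull of this socle, which is finite-dimensional.

Suppose that $W\not\subset\pi_D$. Then there is $n\geq D$ with $W\subset\pi_{n+1}$ and $W\cap\pi_n=0$. As $W$ is stable under $KZ$, the space $W_x=gW$ depends only on the vertex $x=go$, and it lies in $\pi(B(x,n+1))$. By irreducibility $\pi=\sum_xW_x$. Choose $z\neq0$ in $\pi_0$ and write
\[
z=\sum_{y\in\Sigma}z_y,\qquad0\neq z_y\in W_y,
\]
with $\Sigma$ a finite set of vertices. Let $x=go$ be a vertex of $\Sigma$ at maximal distance from $o$. We have $x\neq o$, because $W\cap\pi_0=0$. Let $Y$ be the branch at $x$ containing $o$. By maximality, $Y$ contains $\Sigma\setminus\{x\}$, so \eqref{eq:ball} gives
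\[
z_x=z-\sum_{y\neq x}z_y\in\pi(Y)+\pi(B(x,n)).
\]
Thus $g^{-1}z_x$ is a nonzero vector of $W$ lying in $\pi(g^{-1}Y)+\pi_n$, and $g^{-1}Y$ is a branch at $o$. In other words $W$, which embeds in $\pi/\pi_n$, has nonzero intersection with one of the $q+1$ summands of Lemma \ref{lemm:branches}. Since $K$ permutes the summands transitively, $W$ has nonzero intersection with all of them. Hence $\dim_kW\geq q+1$, contrary to \eqref{eq:weights}.
\end{proof}

\subsubsection{}
For $v\in\pi$, let $M(v)$ be the span of the vectors $u\alpha^nv$, for $u\in U$ and $n\geq0$. It is stable under $U$ and $\alpha$. We consider the $A$-linear map
\[
\beta:\phi^*M(v)\to M(v),\qquad a\otimes m\mapsto a\alpha m.
\]
In terms of \eqref{eq:phi}, it sends $\sum_\lambda u(\lambda)\otimes m_\lambda$ to $\sum_\lambda g_\lambda m_\lambda$.

\begin{prop}\label{prop:fin}
Assume that the finitely presented representation $\pi$ is admissible, and let $v\in\pi$. Then $\ker\beta$ and $M(v)^U$ are finite-dimensional.
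\end{prop}

\begin{proof}
Put $M=M(v)$, and enlarge $D$ so that $v\in\pi_D$. The space $g_\lambda M$ is spanned by the vectors $gv$ with $g=u(a)\alpha^n$, $a\in\lambda+\varpi\OF$ and $n\geq1$. For such $g$ we have $gv\in\pi(B(go,D))$ and $go\in Y_\lambda$. As $M=Av+\sum_\lambda g_\lambda M$, we deduce from \eqref{eq:ball} that
\begin{equation}\label{eq:position}
g_\lambda M\subset\pi(Y_\lambda)+\pi_D,\qquad M\subset\sum_{\lambda\in\Lambda}\pi(Y_\lambda)+\pi_D.
\end{equation}
We claim that, for $n\geq D$ and $(m_\lambda)\in M^\Lambda$,
\begin{equation}\label{eq:descent}
\sum_{\lambda\in\Lambda}g_\lambda m_\lambda\in\pi_{n+1}\quad\Longrightarrow\quad m_\lambda\in\pi_n\text{ for all }\lambda.
\end{equation}
By the first inclusion in \eqref{eq:position} and Lemma \ref{lemm:branches}, each $g_\lambda m_\lambda$ lies in $\pi_{n+1}$. Since $g_\lambda^{-1}o=\alpha^{-1}o\in Y_\infty$, it follows from \eqref{eq:ball} that
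\[
m_\lambda\in\pi(B(\alpha^{-1}o,n+1))\subset\pi(Y_\infty)+\pi_n.
\]
The second inclusion in \eqref{eq:position} and Lemma \ref{lemm:branches} now force $m_\lambda\in\pi_n$. This proves the claim. Taking $n=D$, we see that $\ker\beta$ has dimension at most $q\dim_k\pi_D$.

Now let $m\in M^U$. It is fixed by the group $\Gamma=UK_r$ for some $r\geq1$. The operator $S$ preserves $\pi^\Gamma$, by a standard argument (compare \cite[\S3]{EmOrd}). Namely, let $\Gamma'\subset\Gamma$ be the subgroup of matrices with upper right entry in $\varpi\OF$. Then $\alpha^{-1}\Gamma'\alpha\subset\Gamma$, so $\alpha$ maps $\pi^\Gamma$ to $\pi^{\Gamma'}$. Moreover $\Gamma=\coprod_\lambda u(\lambda)\Gamma'$, so $\sum_\lambda u(\lambda)$ maps $\pi^{\Gamma'}$ to $\pi^\Gamma$.

By admissibility, $\pi^\Gamma\subset\pi_{D+i}$ for some $i\geq0$. In particular $S^im\in\pi_{D+i}$. Applying \eqref{eq:descent} $i$ times, with all the $m_\lambda$ equal, we obtain $m\in\pi_D$. Thus $M^U\subset\pi_D$.
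\end{proof}

\subsection{Supersingular representations}

Let $\sigma$ be an irreducible representation of $KZ$ on which $Z$ acts by a character, and let $\zeta\in k^\times$ be the value of this character at $\varpi$. We use the model \eqref{eq:weights}, with its basis of monomials in the standard basis $(e_1,e_2)$ of $k^2$. Let $v=\bigotimes_je_1^{r_j}$, and let $\ell:\sigma\to k$ be the coordinate along $v$. The vector $v$ is fixed by $U$, and $\sigma=A\,wv$ (\cite[Lemma~2]{BL}). We have $\ell(v)=1$, and $\ell(wv)=0$ if $\dim_k\sigma>1$.

The Hecke operator $T$ of Barthel and Livn\'e is the $G$-equivariant endomorphism of $\ind_{KZ}^G(\sigma)$ given by
\begin{equation}\label{eq:T}
T[1,z]=\sum_{\lambda\in\Lambda}\ell(u(-\lambda)z)\,[g_\lambda,v]+\ell(wz)\,[w\alpha,v],\qquad z\in\sigma
\end{equation}
(see \cite{BL}; the formula is written in coordinates in \cite[(2.1)]{Wu}). Let $\pi(\sigma,0)$ be its cokernel. An irreducible representation of $G$ with a central character is \emph{supersingular} if it is a quotient of some $\pi(\sigma,0)$.

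The following relations are variants of known ones. For the first, compare the vanishing of $\mathrm{Tor}_0^A(k,L(\sigma))$ in \cite{Sch}; for the second, see \cite{Pas} and \cite{Hu}.

\begin{lemm}\label{lemm:ss}
The image of $[1,v]$ in $\pi(\sigma,0)$, again denoted by $v$, satisfies $v\in\m\,\alpha^2v$ and $S^2v=0$.
\end{lemm}

\begin{proof}
We use the identity $\alpha w\alpha=\varpi w$.

Suppose first that $\dim_k\sigma>1$. Formula \eqref{eq:T} with $z=v$ gives $Sv=0$. With $z=wv$ it gives $w\alpha v\in A\,\alpha v$, and applying $\alpha$ we obtain $\zeta wv\in A\,\alpha^2v$. In $\sigma$ we have $v=a\,wv$ for some $a\in A$, and $a$ is not a unit because $Av=kv\neq\sigma$. Hence $v\in\m\,\alpha^2v$.

Suppose now that $\dim_k\sigma=1$, so that $wv=\varepsilon v$ with $\varepsilon=\pm1$. Formula \eqref{eq:T} gives $Sv=-\varepsilon w\alpha v$, whence $\alpha Sv=-\zeta v$. Write $S=s\alpha$ with $s=\sum_\lambda u(\lambda)$. The augmentation of $s$ is $q=0$, so $s\in\m$. Therefore $v=-\zeta^{-1}\phi(s)\alpha^2v\in\m\,\alpha^2v$ and $S^2v=-\zeta sv=0$.
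\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{theo}\label{theo:nonpf}
Assume $d\geq2$. An irreducible supersingular representation $\pi$ of $G$ over $k$ with a central character is not finitely presented.
\end{theo}

\begin{proof}
Choose a surjection $\pi(\sigma,0)\to\pi$, and let $v\in\pi$ be the image of the vector of Lemma \ref{lemm:ss}. It generates $\pi$, so it is nonzero. Suppose that $\pi$ is finitely presented. Then $\pi$ is admissible by Proposition \ref{prop:adm}. Put $M=M(v)$. By Proposition \ref{prop:fin}, the space $M^U$ and the kernel of $\beta:\phi^*M\to M$ are finite-dimensional.

From $v\in\m\,\alpha^2v$ we get $\alpha^nv\in\phi^n(\m)\alpha^{n+2}v\subset\m\,\alpha M$ for all $n\geq0$. These vectors generate the $A$-module $M$, so $M=\m M$ and $\beta$ is surjective. By Proposition \ref{prop:key}, $\beta$ is injective. Since $Sm=\beta(\sum_\lambda u(\lambda)\otimes m)$, the operator $S$ is injective on $M$. This contradicts $S^2v=0$.
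\end{proof}

\begin{rema}
Irreducibility served only to obtain admissibility. The same argument thus shows that, for $d\geq2$, every $G$-equivariant map from $\pi(\sigma,0)$ to an admissible finitely presented representation is zero. The representation $\pi(\sigma,0)$ is finitely presented by construction, and it is nonzero by \cite[Thm.~19]{BL}. We therefore recover the fact, proved by computation in \cite{Sch} and \cite{Wu}, that it is not admissible.
\end{rema}

\end{document}
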